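\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Del}{\mathbb{D}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\pa}{\partial}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}
\title[Conformal mappings and the Lax equations]{A direct proof of the dispersionless Toda equations for pairs of conformal mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\fD$ be the space of normalized pairs $(f,g)$ of conformal mappings of the unit disc and of its exterior, of class $C^1$ up to the boundary. Teo introduced time variables $t_n$, $n\in\Z$, on $\fD$ and proved that $(g,f)$ solves the dispersionless Toda hierarchy in these variables. We give a short direct proof. Only the vector field $\pa/\pa t_0$ is constructed. A residue computation then shows that the right-hand sides of the Lax equations are the vector fields dual to the times. The proof uses no tau function, Grunsky coefficients, Hirota equations, Orlov--Schulman functions or Schwarz function. Teo's tau function is recovered afterwards from the symmetry of one integral kernel.
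\end{abstract}
\maketitle

\section{Introduction}

The dispersionless Toda hierarchy \cite{TT91,TT95} is a system of Lax equations for two Laurent series. Wiegmann and Zabrodin \cite{WZ} discovered that the exterior conformal mapping of an analytic curve and its reflection solve this system, the times being the harmonic moments of the curve; see also \cite{KKMWZ,MWZ}. Teo \cite{Teo} removed both the reflection symmetry and the analyticity. On a space $\fD$ of pairs $(f,g)$, with $f$ conformal in the unit disc and $g$ conformal in its exterior, Teo defined functions $t_n$, $n\in\Z$, and proved three statements.
\begin{enumerate}
\item A deformation of $(f,g)$ that preserves every $t_n$ is trivial.
\item There are variations $\pa/\pa t_n$ of $(f,g)$ with $\pa t_m/\pa t_n=\delta_{mn}$.
\item Under these variations, $(g,f)$ obeys the Lax equations of the hierarchy.
\end{enumerate}
The first two are Propositions 3.3 and 3.4 of \cite{Teo}. They give the sense in which the $t_n$ are local coordinates, both there and here. The third is the main result, \cite[Theorem 3.9]{Teo}. Its proof builds a tau function, identifies the second derivatives of its logarithm with Grunsky coefficients, and then invokes the characterization of tau functions in \cite{Teo03}.

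In this paper we prove all three statements directly, and (2) and (3) become a single step. Put $h=1/f$. A variation $X$ of $(f,g)$ is determined by the one-form
\[
\omega_X=(Xh)\,dg-(Xg)\,dh
\]
on the unit circle, and the numbers $Xt_m$ are moments of this form. Let $D$ be the variation with $\omega_D=dw/w$. With $D$ in the role of $\pa/\pa t_0$, the right-hand side of the $n$th Lax equation is
\[
X_n=w\B_n'\,D-(D\B_n)\,w\,\pa_w ,
\]
where $\B_n$ is the usual Hamiltonian. The second term is a reparametrization, which does not contribute to $\omega$. Hence $\omega_{X_n}=d\B_n$. The moments of $d\B_n$ are residues, equal to $\delta_{mn}$. Thus $X_n=\pa/\pa t_n$, and this identity is the Lax equation.

Section \ref{s:back} fixes notation and states the classical approximation theorem that we use. Section \ref{s:main} contains the whole proof. Section \ref{s:tau}, which the proof does not need, gives a short derivation of the tau function of \cite{Teo}. Section \ref{s:compare} compares the argument with earlier ones and credits its ingredients. An appendix discusses the boundary hypotheses.

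\section{Background}\label{s:back}

\subsection{Functions on the unit circle}
We write $\Del$ for the unit disc, $\Del^*$ for its exterior and $S^1$ for their common boundary. For functions of $w$, the prime and $d$ refer to differentiation in $w$. For a one-form $\alpha$ on $S^1$ we put
\[
\av{\alpha}=\frac1{2\pi i}\oint_{S^1}\alpha .
\]
The Hardy spaces $H^2(\Del)$ and $H^2(\Del^*)$ consist of the series $\sum_{k\ge0}c_kw^k$ and $\sum_{k\le0}c_kw^k$ with square summable coefficients. They are subspaces of $L^2(S^1)$, and each is preserved under multiplication by bounded holomorphic functions on its domain.

We use the following theorem of Walsh \cite{Walsh}; see also \cite[Theorem 20.5]{Rudin}. \emph{A function that is holomorphic in a bounded Jordan domain and continuous on its closure is a uniform limit of polynomials on the closure.}

\subsection{The Lax equations}
Consider two series
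\[
\mL=rw+u_1+u_2w^{-1}+\cdots,\qquad
\tilde\mL^{-1}=rw^{-1}+\tilde u_1+\tilde u_2w+\cdots .
\]
Put $\B_0=\log w$ and
\begin{equation}\label{B}
\B_n=(\mL^n)_{>0}+\tfrac12(\mL^n)_0\quad(n>0),\qquad
\B_n=(\tilde\mL^n)_{<0}+\tfrac12(\tilde\mL^n)_0\quad(n<0),
\end{equation}
where a subscript indicates the powers of $w$ that are kept. The dispersionless Toda hierarchy is the system
\begin{equation}\label{Lax}
\frac{\pa\mL}{\pa t_n}=\{\B_n,\mL\},\qquad
\frac{\pa\tilde\mL}{\pa t_n}=\{\B_n,\tilde\mL\},\qquad n\in\Z,
\end{equation}
with the bracket
\begin{equation}\label{bracket}
\{F,G\}=wF'\,\frac{\pa G}{\pa t_0}-wG'\,\frac{\pa F}{\pa t_0}.
\end{equation}

\section{Pairs of conformal mappings and the Lax equations}\label{s:main}

Let $\fD$ be the set of pairs
\[
f(w)=a_1w+a_2w^2+\cdots,\qquad g(w)=bw+b_0+b_1w^{-1}+\cdots,\qquad a_1b=1,
\]
such that $f$ and $\hat g(w)=1/g(1/w)$ are $C^1$ embeddings of $\overline{\Del}$ into $\C$, holomorphic in $\Del$. No relation between the curves $f(S^1)$ and $g(S^1)$ is assumed. This is the space of \cite{Teo}. We have made explicit that $f,g,f',g'$ do not vanish on $S^1$, where the formulas of \cite{Teo} divide by them; the appendix relaxes the condition on $f'$ and $g'$. Through $(f,\hat g)$ and the $C^1$ norm, $\fD$ is an open subset of a complex Banach space.

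With $h=1/f$, the times of \cite{Teo} are the holomorphic functions
\begin{equation}\label{times}
t_0=\av{h\,dg},\qquad t_n=\frac1n\av{g^{-n}h\,dg},\qquad
t_{-n}=\frac1n\av{h^{-n}g\,dh}\qquad(n>0).
\end{equation}

A \emph{variation} $X$ at $(f,g)$ is a pair of functions $Xf=(Xa_1)w+\cdots$ and $Xg=(Xb)w+\cdots$ such that
\begin{equation}\label{var}
Xf\in wH^2(\Del),\qquad Xg\in wH^2(\Del^*),\qquad
\frac{Xa_1}{a_1}+\frac{Xb}{b}=0 .
\end{equation}
It acts on expressions in $f$, $g$ and their coefficients by the chain rule, with $w$ fixed. The variations that are $C^1$ up to $S^1$ are the tangent vectors of $\fD$, and they are dense among all variations. The larger class is needed because the fields $\pa/\pa t_n$, here as in \cite{Teo}, contain the factors $f'$ and $g'$, which are only continuous on $S^1$. To a variation we attach the form
\[
\omega_X=(Xh)\,dg-(Xg)\,dh .
\]

\begin{lemma}\label{l:stokes}
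Let $A(g,h)$ and $C(g,h)$ be fixed holomorphic functions near the curve $(g,h)(S^1)\subset\C^2$. For every tangent vector $X$,
\[
X\av{A\,dg+C\,dh}=\av{(A_h-C_g)\,\omega_X}.
\]
\end{lemma}

\begin{proof}
By the chain rule, $X(A\,dg)=d(A\,Xg)+A_h\,\omega_X$ and $X(C\,dh)=d(C\,Xh)-C_g\,\omega_X$. Exact forms integrate to zero.
\end{proof}

Applied to \eqref{times}, the lemma gives
\begin{equation}\label{dt}
Xt_m=\av{e_m\,\omega_X},\qquad\text{where}\quad
e_m=\begin{cases}g^{-m}/m,&m>0,\\ 1,&m=0,\\ f^{-m}/m,&m<0.\end{cases}
\end{equation}
This formula also gives the unique continuous extension of the differential of $t_m$ to all variations.

\begin{lemma}\label{l:split}
The map $X\mapsto\omega_X/dw$ is a bijection from the variations at $(f,g)$ onto $L^2(S^1)$.
\end{lemma}

\begin{proof}
Write $Xf=wf'p$ and $Xg=wg'q$. Then \eqref{var} says that $p\in H^2(\Del)$, $q\in H^2(\Del^*)$ and $p(0)+q(\infty)=0$, and
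\[
\omega_X=\frac{wf'g'}{f^2}\,(q-p)\,dw .
\]
The first factor is continuous and has no zeros on $S^1$. Every function in $L^2(S^1)$ equals $q-p$ for exactly one such pair: its negative Fourier modes go to $q$, its positive modes go to $-p$, and each gets half of the constant term.
\end{proof}

\begin{proposition}\label{p:unique}
If a variation $X$ satisfies $Xt_m=0$ for all $m\in\Z$, then $X=0$.
\end{proposition}

\begin{proof}
By \eqref{dt}, $\omega_X$ annihilates all polynomials in $f$ and all polynomials in $1/g$. Apply Walsh's theorem to the inverse mappings of $f$ and $\hat g$. It shows that on $S^1$ each power $w^k$, $k\in\Z$, is a uniform limit of polynomials of one of these two kinds. So all Fourier coefficients of $\omega_X/dw$ vanish, and $X=0$ by Lemma \ref{l:split}.
\end{proof}

By Lemma \ref{l:split} there is a unique variation $D$ with
\begin{equation}\label{D}
\omega_D=\frac{dw}{w}.
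\end{equation}
Define $\B_n$ by \eqref{B} with $(\mL,\tilde\mL)=(g,f)$, and define the bracket by \eqref{bracket} with $D$ in place of $\pa/\pa t_0$.

\begin{proposition}\label{p:lax}
For each $n\in\Z$, the functions $X_nf=\{\B_n,f\}$ and $X_ng=\{\B_n,g\}$ form a variation $X_n$. It satisfies $\omega_{X_n}=d\B_n$ and $X_nt_m=\delta_{mn}$ for all $m\in\Z$.
\end{proposition}

\begin{proof}
We first check \eqref{var}. Since $X_0=D$, let $n\ne0$. Then $X_nf$ is a combination of $Df$ and $f'$ with Laurent polynomial coefficients, and likewise for $X_ng$. So their coefficients are square summable, and only the leading terms are in question. By \eqref{B} there is a quantity $c$, independent of $w$, such that
\begin{equation}\label{ends}
\begin{array}{l|ll}
 &\quad w\to\infty&\qquad w\to0\\ \hline
n>0\quad&\quad\B_n=g^n-c+O(w^{-1})&\qquad\B_n=c+O(w)\\
n<0&\quad\B_n=-c+O(w^{-1})&\qquad\B_n=f^n+c+O(w).
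\end{array}
\end{equation}
Namely, $c=\frac12(g^n)_0$ in the first row and $c=-\frac12(f^n)_0$ in the second. The error terms are power series, so $D$ and $w\pa_w$ preserve their orders. As $\{g^n,g\}=\{f^n,f\}=0$, both rows give
\begin{align*}
X_ng&=\{-c+O(w^{-1}),g\}=(Dc)\,bw+O(1),\\
X_nf&=\{c+O(w),f\}=-(Dc)\,a_1w+O(w^2).
\end{align*}
This proves \eqref{var}.

Next, the terms containing $D\B_n$ cancel in $\omega_{X_n}$:
\[
\omega_{X_n}=w\bigl(\B_n'\,Dh-h'\,D\B_n\bigr)dg-w\bigl(\B_n'\,Dg-g'\,D\B_n\bigr)dh
=w\B_n'\,\omega_D=d\B_n .
\]

By \eqref{dt} it remains to show that
\begin{equation}\label{dual}
\av{e_m\,d\B_n}=\delta_{mn}.
\end{equation}
For $m=0$ this is clear. For $m>0$, move the contour towards $\infty$, where $e_m=O(w^{-1})$. Terms of order $O(w^{-1})\,dw$ in $d\B_n$ then contribute nothing. By \eqref{ends} and $d\B_0=dw/w$, the integral is $0$ for $n\le0$, and for $n>0$ it is
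\[
\av{e_m\,d(g^n)}=\frac nm\av{g^{n-m-1}dg}=\delta_{mn}.
\]
For $m<0$, move the contour towards $0$, where $e_m=O(w)$. In the same way the integral is $0$ for $n\ge0$, and for $n<0$ it is $\frac nm\av{f^{n-m-1}df}=\delta_{mn}$.
\end{proof}

\begin{theorem}[Teo]\label{main}
At every point of $\fD$, a variation is determined by its action on the times, and for each $n\in\Z$ there is a unique variation $\pa/\pa t_n$ with $\pa t_m/\pa t_n=\delta_{mn}$ for all $m$. With these derivatives, $(\mL,\tilde\mL)=(g,f)$ satisfies the dispersionless Toda hierarchy \eqref{Lax} and the string equation $\{g,1/f\}=1$.
\end{theorem}

\begin{proof}
Propositions \ref{p:unique} and \ref{p:lax} give the first sentence, with $\pa/\pa t_n=X_n$. In particular $\pa/\pa t_0=D$, so our bracket is \eqref{bracket}. Now $\pa/\pa t_n=X_n$ is \eqref{Lax}, and \eqref{D} is the string equation.
\end{proof}

In particular, a smooth curve in $\fD$ along which all the times are constant is itself constant. If a smooth family in $\fD$ is parametrized by $t_0$ and some further times, the others being fixed, then its partial derivatives are the $X_n$, so it solves the corresponding equations \eqref{Lax} in the ordinary sense. Complex conjugation of \eqref{Lax} gives the version for the times $\bar t_n$, which is \cite[Theorem 3.10]{Teo}.

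\section{The tau function}\label{s:tau}

Choose a local branch of $\log b$ on $\fD$ and put $\log a_1=-\log b$. This fixes $\log(g/w)$, $\log(f/w)$ and their difference $\log(gh)$ on $S^1$. For $n>0$ let
\begin{equation}\label{v}
v_n=\av{g^nh\,dg},\qquad v_{-n}=\av{h^ng\,dh},\qquad
v_0=\av{(\log(gh)-1)\,h\,dg}.
\end{equation}
These are the functions $v_n$ of \cite{Teo}. For $v_0$, the two definitions agree by the integration by parts $\av{\log(f/w)\,d(gh)}=\av{gh\,dw/w}-t_0$. Lemma \ref{l:stokes} gives
\begin{equation}\label{dv}
Xv_n=\av{g^n\omega_X},\qquad Xv_{-n}=-\av{h^n\omega_X},\qquad
Xv_0=\av{\log(gh)\,\omega_X}.
\end{equation}
As before, such formulas extend by continuity to all variations. Put
\begin{equation}\label{Phi}
\begin{split}
\Phi(z)&=\sum_{n>0}\frac{v_n}{n}z^{-n}=-\av{\log(1-g/z)\,h\,dg},\\
\Psi(z)&=\sum_{n>0}\frac{v_{-n}}{n}z^{n}=-\av{\log(1-z/f)\,g\,dh}.
\end{split}
\end{equation}
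The series converge near $\infty$ and $0$, and the integrals continue them to $g(\Del^*)$ and $f(\Del)$ respectively.

Since $f$ is a $C^1$ embedding, the function
\[
\ell_f(w,u)=\log\frac{f(w)-f(u)}{w-u},\qquad \ell_f(0,0)=\log a_1,
\]
is continuous and symmetric on $\overline{\Del}\times\overline{\Del}$, and it depends holomorphically on $f$ in the supremum norm. The same holds for $\ell_{\hat g}$. The kernels in \eqref{Phi} are
\begin{equation}\label{kernels}
\begin{split}
\log\Bigl(1-\frac{g(u)}{g(w)}\Bigr)&=\log\Bigl(1-\frac uw\Bigr)+\ell_{\hat g}\Bigl(\frac1w,\frac1u\Bigr)+\log\frac{g(u)}u,\\
\log\Bigl(1-\frac{f(w)}{f(u)}\Bigr)&=\log\Bigl(1-\frac wu\Bigr)+\ell_f(w,u)-\log\frac{f(u)}u .
\end{split}
\end{equation}
The branches agree, as one sees at $w=\infty$ and $w=0$ respectively. The first terms on the right do not depend on $(f,g)$, and as elements of $L^1(S^1)$ they vary continuously with $w$ up to $S^1$. Hence $\Phi(g)$ and $\Psi(f)$ are continuous up to $S^1$, and
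\[
V=v_0+\Phi(g)-\Psi(f)\in C(S^1)
\]
depends holomorphically on $(f,g)$.

Let $E$ be the generator of the scaling $(g,h)\mapsto(e^sg,e^sh)$, so that $\omega_E=h\,dg-g\,dh$. Define a holomorphic function $\fT$ and the tau function by
\begin{equation}\label{tau}
4\log\fT=\av{V\omega_E}-t_0^2,\qquad\tau=|\fT|^2 .
\end{equation}
The definition in \cite{Teo} is
\[
4\log\fT=2t_0v_0-t_0^2+\av{gh\,d\bigl(\Phi(g)+\Psi(f)\bigr)}+2\av{\Phi(g)\,h\,dg+\Psi(f)\,g\,dh},
\]
which becomes \eqref{tau} when its third term is integrated by parts.

\begin{proposition}\label{p:tau}
For every tangent vector $X$ we have $X\log\fT=\av{V\omega_X}$. Consequently $\pa\log\tau/\pa t_n=v_n$ and $\pa\log\tau/\pa\bar t_n=\bar v_n$ for all $n\in\Z$.
\end{proposition}

\begin{proof}
Both sides are continuous in the point and the tangent vector, so we may assume that $f,\hat g,Xf,X\hat g$ are polynomials. Shifting the contours in \eqref{Phi} then continues $\Phi$ and $\Psi$ across $g(S^1)$ and $f(S^1)$, holomorphically also in the parameter of the line with direction $X$. Put
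\[
V_X=Xv_0+(X\Phi)(g)-(X\Psi)(f),\qquad W=g\,\Phi'(g)+f\,\Psi'(f),
\]
where $X\Phi$ and $X\Psi$ are taken at fixed $z$. The chain rule and Lemma \ref{l:stokes}, with $A=Vh$ and $C=-Vg$, give
\begin{equation}\label{step}
X\av{V\omega_E}=\av{V_X\,\omega_E}+\av{(2V+W)\,\omega_X}.
\end{equation}
By \eqref{dv} and \eqref{kernels}, for $w\in S^1$ we have $V_X(w)=\av{K(w,\cdot)\,\omega_X}$, where
\begin{align*}
K(w,u)&=\log(gh)(u)-\log\Bigl(1-\frac{g(u)}{g(w)}\Bigr)-\log\Bigl(1-\frac{f(w)}{f(u)}\Bigr)\\
&=-\log|w-u|^2-\ell_f(w,u)-\ell_{\hat g}(1/w,1/u).
\end{align*}
This kernel is integrable and symmetric, so $\av{V_X\,\omega_E}=\av{V_E\,\omega_X}$. Scaling \eqref{v} gives $Ev_{\pm n}=(n+2)v_{\pm n}$ for $n>0$ and $Ev_0=2v_0+2t_0$. In other words, $V_E=2V-W+2t_0$. So \eqref{step} equals $4\av{V\omega_X}+2t_0\,Xt_0$, which proves the first assertion.

It follows that $\pa\log\fT/\pa t_n=\av{V\,d\B_n}$. Now $\Phi(g)=\sum_{m>0}v_me_m$ uniformly on a large circle, and $-\Psi(f)=\sum_{m<0}v_me_m$ uniformly on a small one. Moving the contours to these circles and using \eqref{dual}, we get $\av{V\,d\B_n}=v_n$. Finally, $\log\tau=\log\fT+\overline{\log\fT}$.
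\end{proof}

For $n\neq0$, the $\B_n$ are, up to constants, the Faber polynomials of the inverse mappings $(f^{-1},g^{-1})$. The Grunsky coefficients $\kappa_{n,m}$ of this pair can therefore be defined as follows. For $m>0$ expand $\B_n(g^{-1}(z))$ at $\infty$, and for $m<0$ expand $\B_n(f^{-1}(z))$ at $0$, omitting $\log z$ when $n=0$. The coefficient of $z^{-m}$ is $|n|\kappa_{n,m}$ if $n\ne0$ and $-\kappa_{0,m}$ if $n=0$. One also sets $\kappa_{m,0}=\kappa_{0,m}$ and $\kappa_{0,0}=-\log b$.

\begin{corollary}
For $m,n\ne0$, the second derivatives of $\log\tau$ are
\[
\frac{\pa v_m}{\pa t_n}=-|mn|\kappa_{n,m},\qquad
\frac{\pa v_m}{\pa t_0}=\frac{\pa v_0}{\pa t_m}=|m|\kappa_{m,0},\qquad
\frac{\pa v_0}{\pa t_0}=-2\kappa_{0,0}.
\]
\end{corollary}

\begin{proof}
Take $\omega_X=d\B_n$ in \eqref{dv}. The derivatives of $v_m$ follow on substituting $z=g(w)$ or $z=f(w)$. Next, $\pa v_0/\pa t_0=\av{\log(gh)\,dw/w}=2\log b$. For $m>0$, \eqref{ends} and an integration by parts give
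\[
\frac{\pa v_0}{\pa t_m}=\av{\log(g/w)\,d(g^m)}=\av{g^m\,dw/w}=\frac{\pa v_m}{\pa t_0}.
\]
For $m<0$ the two middle terms are replaced by $-\av{\log(f/w)\,d(f^m)}=-\av{f^m\,dw/w}$.
\end{proof}

\section{Relation to earlier proofs}\label{s:compare}

Most ingredients of Section \ref{s:main} have appeared before. The form $\omega_X$ is the quantity in \cite[Lemma 3.1]{Teo}, and the Fourier splitting of Lemma \ref{l:split} is used in \cite[Proposition 3.4]{Teo}. When $h=\bar g$ on $S^1$, the form measures the normal velocity of the curve. Formula \eqref{dt} is then the variation of harmonic moments familiar from Hele-Shaw flow; see \cite{Ri} and \cite[Section 3]{Gu}. The relation $\omega_{\pa/\pa t_n}=d\B_n$ occurs in \cite[Section 4]{WZ} and in \cite{Teo}, and the residue pairing with $d\B_n$ is used formally in \cite{Ta}. Subtracting $g^n$ or $f^n$ from $\B_n$ is the standard check that a Lax equation is consistent. Our contribution is to evaluate $\omega$ on the Lax vector fields themselves. The check of consistency and the residue \eqref{dual} then prove both the existence of the coordinate fields and the Lax equations.

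In \cite{Teo}, a field $\pa/\pa t_n$ is built separately for each $n$ and analysed through Grunsky expansions; the sequel \cite{TeoII} builds its fields in the same way. The Lax equations of \cite{Teo} then require all the results of our Section \ref{s:tau} and the theorem of \cite{Teo03}. None of this enters the proof of Theorem \ref{main}.

The other known routes need auxiliary objects and cover less. The Riemann--Hilbert method of Takasaki and Takebe \cite[Proposition 2.5.1]{TT95}, applied to this solution in \cite{Ta}, adds two Orlov--Schulman series to the Lax functions. It is formal, and it starts from series that are already functions of the times. Wiegmann and Zabrodin \cite{WZ} assume that $h=\bar g$ on $S^1$ and that the curve is analytic. They pass from the Schwarz function to a generating function, define Hamiltonians as its derivatives, and then identify these with the $\B_n$, with a separate argument for the constant terms. The derivation in \cite{MWZ} has the same symmetry and rests on Hadamard's variational formula for the Green function. Section \ref{s:main} uses only first variations at one point of $\fD$, which is why $C^1$ regularity is enough.

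In Section \ref{s:tau}, the use of homogeneity to write down a tau function goes back to \cite{KKMWZ}; see also \cite{Be}. When $h=\bar g$ on $S^1$, the kernel $K$ is $-2\log|1/g(w)-1/g(u)|$, the electrostatic kernel of \cite{KKMWZ,MWZ}.

The proof also covers the general string equations of \cite{TeoII}. There $h\,dg$ and $g\,dh$ in \eqref{times} are replaced by $H_g\,dg$ and $H_h\,dh$, where $H(g,h)$ is holomorphic and $H_{gh}$ has no zeros on $(g,h)(S^1)$. By Lemma \ref{l:stokes}, formula \eqref{dt} holds with $H_{gh}\,\omega_X$ in place of $\omega_X$. With the same replacement, the rest of Section \ref{s:main} yields \eqref{Lax} and $H_{gh}\{g,h\}=1$.

\appendix
\section{Critical points on the unit circle}

In \cite{Teo}, $f$ and $g$ are required to extend to $C^1$ homeomorphisms of the sphere, and $f(S^1)$ and $g(S^1)$ are taken to be $C^1$ curves. One could read this as allowing $f'$ or $g'$ to vanish on $S^1$, while the curves keep a continuously turning tangent. Theorem \ref{main} holds in that case too, by the same proof.

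Indeed, for such a curve $\arg f'$ is continuous on $\overline{\Del}$ by Lindel\"of's theorem \cite[Theorem 3.2]{Pom}. By Zygmund's theorem \cite[Chapter III]{Gar}, the exponential of a holomorphic function whose imaginary part is continuous on $\overline{\Del}$ lies in every $H^p$, $p<\infty$. So $1/f'$, and likewise $1/g'$, lies in every such Hardy space. Replace $L^2$ and $H^2$ by $\bigcap_{p<\infty}L^p$ and $\bigcap_{p<\infty}H^p$. These spaces are algebras, and splitting a Fourier series preserves $L^p$ for $1<p<\infty$ by the theorem of M.~Riesz \cite[Chapter III]{Gar}. Hence Lemma \ref{l:split} remains true, and it is the only step of Section \ref{s:main} that divides by $f'$ or $g'$.

Cusps, on the other hand, cannot be allowed in general. Take $g=w+\frac12w^{-2}$ and $h=w^{-1}+\frac12w^2$, so that $g(S^1)$ is a deltoid and $f'(1)=g'(1)=0$. With $u=w(w+1)/(w-1)$, the pair $Xf=uf'$, $Xg=ug'$ is analytic across $S^1$ and satisfies \eqref{var}. It is nonzero, but $\omega_X=0$, so it annihilates every $t_n$.

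\begin{thebibliography}{99}

\bibitem{Be}
M.~Bertola, \emph{Free energy of the two-matrix model/dToda tau-function}, Nuclear Phys. B \textbf{669} (2003), 435--461.

\bibitem{Gar}
J.~B. Garnett, \emph{Bounded analytic functions}, Academic Press, New York, 1981.

\bibitem{Gu}
B.~Gustafsson, \emph{The string equation for non-univalent functions}, arXiv:1803.03020.

\bibitem{KKMWZ}
I.~K. Kostov, I.~Krichever, M.~Mineev-Weinstein, P.~B. Wiegmann and A.~Zabrodin, \emph{The $\tau$-function for analytic curves}, Random matrix models and their applications, Math. Sci. Res. Inst. Publ., vol.~40, Cambridge Univ. Press, 2001, pp.~285--299.

\bibitem{MWZ}
A.~Marshakov, P.~Wiegmann and A.~Zabrodin, \emph{Integrable structure of the Dirichlet boundary problem in two dimensions}, Comm. Math. Phys. \textbf{227} (2002), 131--153.

\bibitem{Pom}
Ch.~Pommerenke, \emph{Boundary behaviour of conformal maps}, Springer-Verlag, Berlin, 1992.

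\bibitem{Ri}
S.~Richardson, \emph{Hele Shaw flows with a free boundary produced by the injection of fluid into a narrow channel}, J. Fluid Mech. \textbf{56} (1972), 609--618.

\bibitem{Rudin}
W.~Rudin, \emph{Real and complex analysis}, 3rd ed., McGraw-Hill, New York, 1987.

\bibitem{Ta}
K.~Takasaki, \emph{Dispersionless Toda hierarchy and two-dimensional string theory}, Comm. Math. Phys. \textbf{170} (1995), 101--116.

\bibitem{TT91}
K.~Takasaki and T.~Takebe, \emph{SDiff(2) Toda equation---hierarchy, tau function, and symmetries}, Lett. Math. Phys. \textbf{23} (1991), 205--214.

\bibitem{TT95}
K.~Takasaki and T.~Takebe, \emph{Integrable hierarchies and dispersionless limit}, Rev. Math. Phys. \textbf{7} (1995), 743--808.

\bibitem{Teo03}
L.-P. Teo, \emph{Analytic functions and integrable hierarchies---characterization of tau functions}, Lett. Math. Phys. \textbf{64} (2003), 75--92.

\bibitem{Teo}
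L.-P. Teo, \emph{Conformal mappings and dispersionless Toda hierarchy}, Comm. Math. Phys. \textbf{292} (2009), 391--415; arXiv:0905.3599.

\bibitem{TeoII}
L.-P. Teo, \emph{Conformal mappings and dispersionless Toda hierarchy II: general string equations}, Comm. Math. Phys. \textbf{297} (2010), 447--474; arXiv:0906.3565.

\bibitem{Walsh}
J.~L. Walsh, \emph{\"Uber die Entwicklung einer analytischen Funktion nach Polynomen}, Math. Ann. \textbf{96} (1927), 430--436.

\bibitem{WZ}
P.~B. Wiegmann and A.~Zabrodin, \emph{Conformal maps and integrable hierarchies}, Comm. Math. Phys. \textbf{213} (2000), 523--538.

\end{thebibliography}
\end{document}
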